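\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\RIN}{R^{\rm IN}}
\newcommand{\ROUT}{R^{\rm OUT}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Approximate Capacity of\\ the Carbon Copy onto Dirty Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ``Carbon Copy onto Dirty Paper'' (CCDP) channel, one message is sent to $M$ receivers, each disturbed by Gaussian noise and by a Gaussian state that only the transmitter knows.
For independent states of equal variance, Rini and Shamai determined the capacity to within $2.25$ bits per channel use for every $M$.
We give a short, elementary proof of this theorem.
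Our converse assigns to any code a power split of the superposition scheme, and shows that the code exceeds the rate of that split by at most one bit.
It treats all channel parameters at once, with no recursion, determinant or monotonicity argument.
A causal scalar pre-coder then gives a gap below $1.13$ bits, and a lattice pre-coder gives a gap of one bit.
The same proof applies to independent states with arbitrary variances.
\end{abstract}

\section*{Introduction}

Gel'fand and Pinsker \cite{GP} found the capacity of a channel whose state is known in advance to the encoder alone.
Costa \cite{Costa} showed that, for ``Writing on Dirty Paper'' (WDP), an additive Gaussian state known in this way costs no rate.
This is no longer so when one message must reach several receivers with different states, since an input adapted to one state is poorly adapted to the others.
The resulting model is the CCDP channel of Khisti, Erez, Lapidoth and Wornell \cite{KELW}.
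Following \cite{RS}, we call its version with independent, identically distributed states the ``Writing on Random Dirty Paper'' (WRDP) channel.

\subsubsection*{Related Results}
Steinberg and Shamai \cite{SS} conjectured that time-sharing between two receivers is optimal for very strong states.
This is proved in \cite{KELW}, which also gives a two-receiver scheme combining superposition, dirty paper coding and time-sharing, and an outer bound for any $M$.
Building on that work, Rini and Shamai \cite{RS16,RS} characterized the capacity of the $M$-receiver WRDP channel to within $2.25$ bits per channel use (bpcu).
Their converse lower bounds the joint entropy of the outputs through the differences between the states.
In \cite{RS3} they obtained a gap of $3$ bpcu for three receivers whose states have different variances.
The paper \cite{RS} also has separate theorems on correlated states, including slow fading, which we do not consider.

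\subsubsection*{Contributions}
We prove the following.

\smallskip\noindent
{\bf Sec.~\ref{sec:wrdp} -- WRDP channel:}
We reprove the $M$-receiver theorem of \cite{RS} for all parameters, with a smaller gap.
The new part is the converse.
Given the message, the input can hold only a limited amount of information about the states.
We show that independent states must share this amount, just as the receivers share time in the achievable scheme.

\smallskip\noindent
{\bf Sec.~\ref{sec:unequal} -- Unequal variances:}
The same inequalities give the capacity to within $1$ bpcu for any number of independent states with any variances.
We know of no earlier constant-gap result for this model with general $M$.

\subsection*{Paper Organization}
Sec.~\ref{sec:model} fixes the notation, and Sec.~\ref{sec:related} states the standard tools and the theorem to be proved.
The whole proof is in Sec.~\ref{sec:wrdp}.
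Sec.~\ref{sec:unequal} gives the extension and Sec.~\ref{sec:conclusion} the conclusions.
The appendix contains an optional improvement of the constant.

\section{Channel Model}
\label{sec:model}

Receiver $m$ of the WRDP channel with $M\ge 2$ receivers observes
\begin{equation}
Y_m^N=X^N+cS_m^N+Z_m^N,\qquad m\in[1\ldots M],
\label{eq:model}
\end{equation}
where $c\ge0$ is the state gain.
All entries of the states $S_m^N$ and of the noises $Z_m^N$ are independent $\Ncal(0,1)$ variables.
The message $W$ is uniform on $[1\ldots 2^{NR}]$ and independent of the states and noises.

\begin{definition}{\bf Code and capacity.}
A code consists of an encoder $X^N=f(W,S_1^N,\ldots,S_M^N)$ with $\Ebb\|X^N\|^2\le NP$, where $P>0$, and of decoders $g_m(Y_m^N)$.
A rate $R$ is achievable if there are codes with $\max_m\Pr[g_m(Y_m^N)\ne W]\to0$ as $N\to\infty$.
The supremum of such rates is the capacity $\Ccal$.
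\end{definition}

Logarithms are in base two, $h$ denotes differential entropy, and $[x]^+=\max\{x,0\}$.

\section{Related Results}
\label{sec:related}

Besides Fano's inequality and the basic rules for entropy, the proof uses the first two facts below.

\smallskip\noindent
$\bullet$ {\bf Gaussian Maximizes Entropy (GME):}
If $V\in\mathbb{R}^k$ and $\Ebb\|V\|^2\le k\sigma^2$, then $h(V)\le\frac k2\log 2\pi e\sigma^2$.

\smallskip\noindent
$\bullet$ {\bf Channel coding theorem \cite[Ch.~7]{Gallager}, \cite[Ch.~3, 7]{EK}:}
Consider $M$ memoryless channels with common input $T$, outputs $Y_1,\ldots,Y_M$ and input cost $b\ge0$.
Fix a distribution of $T$ and $\epsilon>0$.
A common message can be sent reliably at any rate below $\min_m I(T;Y_m)$, with average cost at most $\Ebb[b(T)]+\epsilon$ per letter.
This is the point-to-point random coding theorem, applied to one codebook with a union bound over the $M$ decoders.
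Our rates are continuous in $P$, so the slack $\epsilon$ plays no role.

\smallskip\noindent
$\bullet$ {\bf WRDP channel:}
The result to be proved is the following.

\begin{thm}{\bf The Rini--Shamai theorem \cite[Sec.~III and App.~D]{RS}.}
\label{th:RS}
The capacity of the $M$-receiver WRDP channel satisfies $\ROUT-2.25\le\Ccal\le\ROUT$, where
\begin{equation}
\ROUT=
\begin{cases}
\frac12\log\left(1+\frac{P}{1+c^2}\right)+2.25 & c^2<M-1\\[2pt]
\frac12\log(1+P+c^2)-\frac{M-1}{2M}\log c^2+1.5 & M-1\le c^2<(M-1)(P+1)\\[2pt]
\frac1{2M}\log(1+P)+2 & c^2\ge(M-1)(P+1).
\end{cases}
\label{eq:RS}
\end{equation}
\end{thm}

The middle line of \eqref{eq:RS} is the bound derived in \cite[App.~D]{RS}.
The theorem statement in the arXiv version of \cite{RS} has $\frac1{2M}\log(1+P)+\frac{M-1}{2M}\log c^2+1.5$ in its place.
That is a misprint: for fixed $c$ and large $P$, it falls below the rate $\frac12\log(1+P/(1+c^2))$ attained by treating the state as noise.

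\section{The Writing on Random Dirty Paper Channel}
\label{sec:wrdp}

For $t\in[0,P]$ put
\begin{equation}
A(t)=\frac12\log\frac{1+P+c^2}{1+t+c^2},\qquad
B(t)=\frac12\log(1+t),\qquad
\RIN=\max_{0\le t\le P}\left\{A(t)+\frac{B(t)}{M}\right\}.
\label{eq:AB}
\end{equation}
This is the superposition rate of \cite{RS}.
A layer of power $P-t$ treats everything else as noise and carries $A(t)$.
A layer of power $t$ is pre-coded for one receiver at a time and carries $B(t)$ to that receiver.
Let $\gamma=\frac12\log\frac{\pi e}{6}<0.255$.

\begin{thm}{\bf Approximate capacity for the $M$-receiver WRDP channel.}
\label{th:main}
For all $M$, $P$ and $c$,
\begin{equation}
\max\left\{A(0),\ \RIN-\frac{\gamma}{M}\right\}\ \le\ \Ccal\ \le\ \RIN+1 .
\label{eq:main}
\end{equation}
\end{thm}

\begin{IEEEproof}

\noindent\emph{Converse:}
Fix a code and drop the superscript $N$.
Each error probability depends on one output only, so we may give all receivers the same noise $Z$.
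Then $Y_m=V+cS_m$ with $V=X+Z$.
Write $S=(S_1,\ldots,S_M)$.
Since $h(Z)=h(V|W,S)\le h(V|W)\le h(V)\le\frac N2\log2\pi e(1+P)$, there is a $t\in[0,P]$ with
\begin{equation}
h(V|W)=\frac N2\log 2\pi e(1+t).
\label{eq:t}
\end{equation}
Let $I_m=I(S_m;V|W)$.
The states are independent of each other and of $W$, so
\begin{equation}
\sum_{m=1}^M I_m\le\sum_{m=1}^M I(S_m;V|W,S_1,\ldots,S_{m-1})=h(V|W)-h(Z)=NB(t).
\label{eq:budget}
\end{equation}
Now condition $Y_m=V+cS_m$ on each of its two summands in turn:
\begin{align*}
h(Y_m|W)&\ge h(V|W,S_m)=\frac N2\log2\pi e(1+t)-I_m,\\
h(Y_m|W)&\ge h(cS_m|W,V)=\frac N2\log2\pi e c^2-I_m .
\end{align*}
The second line is omitted if $c=0$.
The larger of $1+t$ and $c^2$ is at least their mean, hence
\begin{equation}
h(Y_m|W)\ge\frac N2\log \pi e(1+t+c^2)-I_m .
\label{eq:cond}
\end{equation}
Also $\Ebb\|Y_m\|^2\le N(2P+2c^2+1)$, so GME gives $h(Y_m)\le\frac N2\log4\pi e(1+P+c^2)$.
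Subtracting \eqref{eq:cond} and using Fano's inequality, we obtain
\begin{equation}
N(R-\epsilon_N)\le I(W;Y_m)\le N\big(A(t)+1\big)+I_m,
\label{eq:each}
\end{equation}
with $\epsilon_N\to0$.
Averaging over $m$ and applying \eqref{eq:budget} gives $R-\epsilon_N\le A(t)+B(t)/M+1\le\RIN+1$.

\medskip
\noindent\emph{Achievability:}
For $t=0$, a Gaussian codebook that ignores the states attains $A(0)$.
For $0<t\le P$ we use the scalar pre-coder of Erez, Shamai and Zamir \cite{ESZ}.
Let $\alpha=t/(1+t)$ and $\Delta=\sqrt{12t}$, and let $x\bmod\Delta$ take values in $[-\Delta/2,\Delta/2)$.
Take $U$ uniform on this interval and $X_0\sim\Ncal(0,P-t)$, independent of each other and of the states and noises.
In a channel use assigned to receiver $j$, send
\begin{equation}
X=X_0+X_1,\qquad X_1=(U-\alpha cS_j)\bmod\Delta .
\label{eq:input}
\end{equation}
Whatever the values of $X_0$, the states and the noises, $X_1$ is uniform.
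It is therefore independent of them, with mean zero and variance $t$, and $\Ebb[X^2]=P$.

At any receiver $m$, the output is $X_0$ plus independent noise of variance $1+t+c^2$.
The best linear estimate of $X_0$ from $Y_m$ has mean square error $(P-t)(1+t+c^2)/(1+P+c^2)$.
Applying GME to this error gives
\begin{equation}
I(X_0;Y_m)\ge A(t),
\label{eq:layer0}
\end{equation}
which is trivial for $t=P$.
At receiver $j$ the state cancels:
\[
U-\alpha(Y_j-X_0)\equiv E\pmod\Delta,\qquad E=(1-\alpha)X_1-\alpha Z_j,\qquad \Ebb[E^2]=\frac t{1+t}.
\]
Shifts modulo $\Delta$ preserve entropy, so $h(U|Y_j,X_0)\le h(E\bmod\Delta)$.
As $|E\bmod\Delta|\le|E|$, GME gives
\begin{equation}
I(U;Y_j|X_0)\ge\frac12\log 12t-\frac12\log\frac{2\pi e\,t}{1+t}=B(t)-\gamma .
\label{eq:layer1}
\end{equation}

Group the channel uses in frames of $M$, and assign one use of each frame to each receiver.
Regard the $M$ independent pairs $(X_0,U)$ of a frame as one input letter $T$, whose cost is the expected energy of the frame given $T$.
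With \eqref{eq:input} taken as part of the channel, as in \cite{Shannon}, every receiver sees a memoryless channel with input $T$.
By the chain rule, \eqref{eq:layer0} and \eqref{eq:layer1}, its mutual information is at least $MA(t)+B(t)-\gamma$ per frame.
The coding theorem gives $\Ccal\ge A(t)+(B(t)-\gamma)/M$, and we maximize over $t$.
\end{IEEEproof}

Th.~\ref{th:main} already determines the capacity to within $1+\gamma/M<1.13$ bpcu.
To recover the particular expression \eqref{eq:RS}, it only remains to evaluate $\RIN$.

\begin{IEEEproof}[Proof of Th.~\ref{th:RS}]
The derivative of $A(t)+B(t)/M$ has the sign of $c^2-(M-1)(1+t)$.
In the three regimes of \eqref{eq:RS}, the maximum is thus at $t=0$, $t=c^2/(M-1)-1$ and $t=P$.
Substituting these values gives
\[
\ROUT-\RIN=2.25,\qquad 1.5+\tfrac12H_2(1/M),\qquad 2,
\]
respectively, where $H_2(1/M)=\log M-\frac{M-1}M\log(M-1)\in[0,1]$ is the binary entropy.
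All three values exceed $1$, so $\Ccal\le\ROUT$.
In the first regime $\Ccal\ge A(0)=\ROUT-2.25$.
In the other two, $\ROUT-\Ccal\le2+\gamma/M<2.25$.
\end{IEEEproof}

\begin{rem}{\bf A gap of one bit.}
\label{rem:one}
The constant $\gamma$ is the shaping loss of an interval.
The appendix removes it by using a high-dimensional lattice, so that $\RIN\le\Ccal\le\RIN+1$ for every $M$.
In \cite{RS}, a gap of $1$ bpcu is given for $M=2$.
\end{rem}

\begin{rem}{\bf Causal state knowledge.}
The pre-coder \eqref{eq:input} uses only the current state, while the converse allows non-causal knowledge.
Knowing the future states is therefore worth less than $1.13$ bpcu.
\end{rem}

\subsection{Discussion}

The converse of \cite{RS}, which follows the method of \cite{KELW}, passes from the entropies $h(Y_m|W)$ to the differences between the outputs, and evaluates the entropy of these differences from their covariance matrix.
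Its recursion can be condensed into one change of variables, but the resulting bound diverges both as $c\to0$ and as $c\to\infty$.
Weak states must then be treated separately, and strong states need a further argument, which in \cite{RS} is the monotonicity of capacity in $c$.
Finally, the pieces are compared with the optimized inner bound.

These steps are absent here because the converse has the same free parameter as the scheme.
In \eqref{eq:t} the code selects its own power split $t$, and in \eqref{eq:budget} it selects its own division of $B(t)$ among the receivers.
Inequality \eqref{eq:each} says that no receiver gains more than one bit over the corresponding superposition rate.
The aim is a uniform gap; the bounds of \cite{KELW} remain sharper in some limits, such as $c\to\infty$.

Defining a power split through a conditional entropy is the device of Bergmans \cite{Bergmans} for the Gaussian broadcast channel.
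His next step is the entropy power inequality, which is unavailable here because $V$ depends on $S_m$.
The elementary bound \eqref{eq:cond} replaces it.
The choice of a common noise is also made in \cite{RS}.
On the achievability side, the rate \eqref{eq:AB} is from \cite{RS} and the calculation \eqref{eq:layer1} is from \cite{ESZ}.
The use of a single codebook, pre-coded for each receiver in turn, follows the binary scheme of \cite{KELW}.

\section{Independent States with Unequal Variances}
\label{sec:unequal}

Replace $cS_m^N$ in \eqref{eq:model} by $c_mS_m^N$, and let $A_m(t)$ be $A(t)$ with $c_m$ in place of $c$.
Define
\[
R^\star=\max_{0\le t\le P}\ \max_{\tau}\ \min_m\big\{A_m(t)+\tau_mB(t)\big\},
\]
where $\tau$ ranges over the probability vectors of length $M$.
Equivalently, $R^\star$ is the largest $R$ such that $\sum_m[R-A_m(t)]^+\le B(t)$ for some $t\in[0,P]$.

\begin{thm}{\bf Approximate capacity for arbitrary state variances.}
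\label{th:unequal}
For all $M$, $P$ and $c_1,\ldots,c_M\ge0$, we have $R^\star\le\Ccal\le R^\star+1$.
\end{thm}

\begin{IEEEproof}

\noindent\emph{Converse:}
The gains play no part in \eqref{eq:t} and \eqref{eq:budget}, and \eqref{eq:each} involves only the gain of receiver $m$.
By \eqref{eq:budget}, some probability vector $\tau$ satisfies $I_m\le\tau_mNB(t)$ for all $m$.
Then \eqref{eq:each} gives $R-\epsilon_N\le A_m(t)+\tau_mB(t)+1$ for every $m$.

\medskip
\noindent\emph{Achievability:}
By continuity we may take $t>0$ and $\tau$ rational.
Use longer frames, and pre-code a fraction $\tau_j$ of each frame against $c_jS_j$ as in \eqref{eq:input}.
By \eqref{eq:layer0} and \eqref{eq:layer1}, the mutual information at receiver $m$ is at least $A_m(t)+\tau_m(B(t)-\gamma)$ per channel use.
Hence $\Ccal\ge R^\star-\gamma$, and the appendix removes $\gamma$.
\end{IEEEproof}

\section{Conclusions}
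\label{sec:conclusion}

The approximate capacity of the WRDP channel follows from two observations.
Independent states share the information that the input holds about them, and no receiver gains more than its share, up to one bit.
This proves the theorem of Rini and Shamai with a smaller gap, and extends it to unequal variances.
Independence is essential to \eqref{eq:budget}, and we make no claim for a general state covariance.

\appendix[Removing the Shaping Loss]

For a lattice $\Lambda\subset\mathbb{R}^k$ with Voronoi cell $\mathcal V$, let $U$ be uniform on $\mathcal V$ and put $G(\Lambda)=\frac1k\Ebb\|U\|^2/\mathrm{vol}(\mathcal V)^{2/k}$.
There are lattices with $G(\Lambda)\to1/(2\pi e)$ as $k\to\infty$ \cite{ZF}.
Scale such a lattice so that $\Ebb\|U\|^2=kt$.

In \eqref{eq:input}, replace each channel use by a block of $k$ uses, take $X_0\sim\Ncal(0,(P-t)\mathbf I_k)$, and reduce modulo $\Lambda$ by subtracting the nearest lattice point.
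The three properties of the interval that we used still hold: the uniform distribution on $\mathcal V$ has mean zero, shifts modulo $\Lambda$ are volume-preserving bijections of $\mathcal V$, and reduction does not increase the norm.
All second moments are multiplied by $k$, and $h(U)=\frac k2\log(t/G(\Lambda))$.
Thus \eqref{eq:layer0} and \eqref{eq:layer1} become
\[
I(X_0;Y_m)\ge kA(t),\qquad
I(U;Y_j|X_0)\ge k\left(B(t)-\tfrac12\log 2\pi eG(\Lambda)\right).
\]
Letting $k\to\infty$ replaces $\gamma$ by $0$ in the proofs of Th.~\ref{th:main} and Th.~\ref{th:unequal}.

\begin{thebibliography}{99}

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp.~19--31, 1980.

\bibitem{Costa}
M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, pp.~439--441, 1983.

\bibitem{KELW}
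A.~Khisti, U.~Erez, A.~Lapidoth, and G.~W. Wornell, ``Carbon copying onto dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~5, pp.~1814--1827, 2007, arXiv:cs/0511095.

\bibitem{RS}
S.~Rini and S.~Shamai (Shitz), ``On the capacity of the carbon copy onto dirty paper channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1707.02398.

\bibitem{SS}
Y.~Steinberg and S.~Shamai (Shitz), ``Achievable rates for the broadcast channel with states known at the transmitter,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

\bibitem{RS16}
S.~Rini and S.~Shamai (Shitz), ``The carbon copy onto dirty paper channel with statistically equivalent states,'' arXiv:1602.02206, 2016.

\bibitem{RS3}
S.~Rini and S.~Shamai (Shitz), ``The approximate capacity for the 3-receiver writing on random dirty paper channel,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2017.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

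\bibitem{EK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{ESZ}
U.~Erez, S.~Shamai (Shitz), and R.~Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~11, pp.~3820--3833, 2005.

\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol.~2, no.~4, pp.~289--293, 1958.

\bibitem{Bergmans}
P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, pp.~279--280, 1974.

\bibitem{ZF}
R.~Zamir and M.~Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~4, pp.~1152--1159, 1996.

\end{thebibliography}

\end{document}
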